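\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\scrS}{\mathscr S}
\newcommand{\spk}[1]{\langle#1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\TR}{TR}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\re}{Re}
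\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Resolvent traces without parameter-ellipticity]{Resolvent trace asymptotics in the
Shubin class without parameter-ellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The complete resolvent trace expansion is established for Shubin operators of any real
order $d>0$ which need neither be elliptic nor satisfy Agmon's condition. It suffices that
the principal symbol has no critical points and that the resolvent loses less than two
derivatives. The first condition cannot be omitted and the number two is optimal.
For elliptic operators, the expansion holds in a parabolic neighborhood of a ray if and
only if the resolvent grows at most polynomially in such a neighborhood.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Shubin's calculus \cite{Sh} consists of the pseudodifferential operators on $\R^n$ whose
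symbols gain one power of decay in $z=(x,\xi)$ with each derivative. Let $P$ and $Q$ be
scalar poly-homogeneous operators of this kind, of orders $d>0$ and $\omega\in\R$, and let
$p$ be the homogeneous principal symbol of $P$. Seiler \cite[Theorem 5.6]{Se} proved that
\begin{equation}\label{eq:expansion}
 \Tr\big(Q(\lambda-P)^{-N}\big)\sim
 \sum_{j=0}^{\infty}c_j\lambda^{\frac{\omega+2n-j}{d}-N}
 +\sum_{\ell=0}^{\infty}\big(c_\ell'\log\lambda+c_\ell''\big)\lambda^{-N-\ell}
\end{equation}
for $\lambda\to+\infty$, provided $\omega-dN<-2n$, the order $d$ is an integer, and
\begin{itemize}
 \item[(A)] $p(z)\notin[0,+\infty)$ for all $z\neq0$.
\end{itemize}
This is parameter-ellipticity: $P$ is elliptic, and the ray along which $\lambda$ moves
satisfies Agmon's condition.

The model for \eqref{eq:expansion} is the theorem of Grubb and Seeley \cite{GS} on closed
manifolds; see Lesch \cite{Le} for log-poly-homogeneous $Q$ and Loya \cite{Lo} for
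non-integer orders. In the Shubin class, Savin and Schrohe \cite{SS} treat operators $P$
whose principal symbol has a fixed sign and allow metaplectic and Heisenberg--Weyl factors
in $Q$. All these works assume parameter-ellipticity and read off the expansion from a
parameter-dependent parametrix.

Many natural operators violate (A). The Kramers--Fokker--Planck operator is not elliptic,
and the principal symbol of the elliptic operator $(D^2+ix^2)^4$ meets every ray. In such
situations one has subelliptic \emph{estimates}, due to Dencker, Sj\"ostrand and Zworski
\cite{DSZ,Sj} and, for quadratic operators, to Pravda-Starov \cite{PS}. For Fokker--Planck
semigroups there is also a short-time parametrix, see \cite{ABL}. The purpose of this paper
is to show that estimates alone imply the complete expansion. We prove the following:
\begin{itemize}
 \item For every real $d>0$, \eqref{eq:expansion} holds if $\nabla p\neq0$ on
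  $\R^{2n}\setminus\{0\}$ and the resolvent loses $\sigma<2$ derivatives compared with the
  parameter-elliptic case. The coefficients $c_\ell'$ and $c_\ell''$ are given by the residue
  and the canonical trace of $QP^\ell$ (Theorem \ref{thm:main}).
 \item In particular, (A) can be relaxed to a finite type condition on the symbol at the
  points where (A) fails (Corollary \ref{cor:finite-type}). This covers the two operators
  above. Seiler's theorem is the case in which there are no such points and $d\in\N$.
 \item If $P$ is elliptic, \eqref{eq:expansion} holds for all $Q$ and $N$ in some region
  $|\arg\lambda|\le|\lambda|^{-\sigma/d}$, $\sigma<2$, \emph{if and only if} the resolvent is
  polynomially bounded in some region of this form (Theorem \ref{thm:iff}).
 \item The first statement is false for $\sigma=2$, in every dimension and for every order.
  It is also false without the condition on $\nabla p$ (Proposition \ref{prop:sharp}).
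\end{itemize}
We also obtain heat trace expansions without assuming that the semigroup is analytic
(Corollary \ref{cor:heat}).

No symbol of the resolvent enters the proof. From the vanishing of the trace on commutators
we derive a differential equation of Euler type in $\lambda$, whose indicial roots are the
exponents in the first sum of \eqref{eq:expansion}. The use of such commutator identities
is taken from Higson's proof of the meromorphic continuation of elliptic zeta functions
\cite{Hi}, which builds on Guillemin \cite{Gu} and was developed further in \cite{GB}.
Resolvents are commuted to the right as in Connes and Moscovici \cite{CM}. The additional
point here is that division by $\nabla p$ reduces all powers of the resolvent to the first
one, by a recursion that terminates as soon as $\sigma<2$ (Proposition \ref{prop:euler}).

The method has two limitations. It uses that the symbols are scalar. Moreover, the $c_j$
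arise as constants of integration, and we give no formula for them. They are the same
throughout the region considered, so they agree with the classical coefficients whenever
this region contains a ray of parameter-ellipticity.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Operator families and the loss of the resolvent}\label{sec:2}

We write $\scrS=\scrS(\R^n)$, $t_+=\max(t,0)$, $\spk z=(1+|z|^2)^{1/2}$, and $\|\cdot\|$ for
the norm of $L^2(\R^n)$ and the associated operator norm.

\subsection{Shubin classes}\label{sec:2.1}

The facts collected in this subsection are standard, see \cite{He,NR,Sh}. Let
$\Gamma^m_{1,0}$ be the space of symbols with
$|\partial^\alpha a(z)|\lesssim\spk z^{m-|\alpha|}$ on $\R^{2n}$, and $\Gamma^m$ the subspace of
symbols with an expansion $a\sim\sum_{j\ge0}a^{(m-j)}$ into homogeneous components. Their
Weyl quantizations $a^w$ form the classes $\Psi^m_{1,0}$ and $\Psi^m$. The standard
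quantization leads to the same classes and the same components $a^{(m)}$, $a^{(m-1)}$. The map
\begin{equation}\label{eq:product}
 (a,b)\mapsto a^wb^w-(ab)^w:\quad
 \Gamma^m_{1,0}\times\Gamma^{m'}_{1,0}\longrightarrow\Psi^{m+m'-2}_{1,0}
\end{equation}
is continuous. In particular, commutators gain two orders.

Put $\Lambda=(|x|^2-\Delta)^{1/2}\ge1$ and let $\cH^t$ be the Sobolev space with norm
$\|\Lambda^tu\|$. Then $\bigcap_t\cH^t=\scrS$ and $\bigcup_t\cH^t=\scrS'$. Operators of order $m$
map $\cH^{t}$ to $\cH^{t-m}$, and they are of trace class if $m<-2n$.

Let $\cF^m$ be the space of families $A(s)=a(s)^w$, $s\in\C$, such that $\spk z^sa(s)$ is an
entire function of $s$ with values in $\Gamma^m$. The principal symbol of $A(s)$ is
homogeneous of degree $m-s$; if it vanishes for all $s$, then $A\in\cF^{m-1}$. In the
half-plane $\re s>-K$ the family is holomorphic with values in $\Psi^{m+K}_{1,0}$. One has
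$\Lambda^{-s}\in\cF^0$ and $\cF^m\Psi^{m'}\subset\cF^{m+m'}$.

For $A=a^w\in\Psi^m$, the function $\Tr(\Lambda^{-s}A)$ extends meromorphically to $\C$, with at
most simple poles in $m+2n-\N_0$. Its residue at $s=0$ is the noncommutative residue
\[
 \res A=(2\pi)^{-n}\int_{|z|=1}a^{(-2n)}(z)\,dS(z).
\]
If $m+2n\notin\N_0$, then $\res A=0$ and the value at $s=0$ is the canonical trace $\TR A$, the
finite part of $(2\pi)^{-n}\int a\,dz$; cf.\ \cite{BN,KV}.

\subsection{Families depending on the spectral parameter}

Fix $d>0$. A set $\Omega\subset\C$ is called \emph{admissible} if
\[
 \Omega=\{re^{i\theta}\mid r\ge r_0,\ \theta_-(\log r)\le\theta\le\theta_+(\log r)\},
\]
where $r_0\ge1$ and $\theta_-\le\theta_+$ are Lipschitz functions with values in one open
interval of length $2\pi$. This interval fixes the branches of $\log\lambda$ and
$\lambda^\alpha$. Examples are truncated rays, truncated closed sectors, and the parabolic
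neighborhoods
\begin{equation}\label{eq:parabolic}
 \Omega_\sigma=\{re^{i\theta}\mid r\ge r_0,\ |\theta|\le r^{-\sigma/d}\},\qquad\sigma\ge0,
\end{equation}
of the positive axis. A function is called holomorphic on $\Omega$ if it is holomorphic in
some neighborhood of $\Omega$. For $\lambda\in\Omega$ we always write
\[
 \mu=|\lambda|^{1/d},\qquad\Lambda_\mu=(1+\mu^{-2}\Lambda^2)^{1/2},\qquad
 \|u\|_{t,\mu}=\|\Lambda_\mu^tu\|.
\]

\begin{definition}
$\cO(a,b)$ is the space of families of linear maps $T(\lambda):\scrS\to\scrS$,
$\lambda\in\Omega$, such that $\|T(\lambda)u\|_{t,\mu}\le C_t\,\mu^a\|u\|_{t+b,\mu}$ for every
$t\in\R$.
\end{definition}

By interpolation it is enough to check this for a set of $t$ that is unbounded from above
and from below. Clearly $\cO(a,b)\,\cO(a',b')\subset\cO(a+a',b+b')$.

\begin{lemma}\label{lem:O}
\begin{itemize}
 \item[a)] $\Psi^m_{1,0}\subset\cO(m_+,m)$, with constants that are uniform on bounded sets.
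 \item[b)] If $T\in\cO(a,b)$ and $b<-2n$, then $T(\lambda)$ has trace norm $O(\mu^{a+2n})$.
\end{itemize}
\end{lemma}
\begin{proof}
a) For $m=0$ use $\|u\|_{t,\mu}\asymp\|u\|+\mu^{-t}\|\Lambda^tu\|$ if $t\ge0$, and duality if $t<0$.
In general write $A=(A\Lambda^{-m})\Lambda^m$ and use $2^{-1/2}\Lambda_\mu\le\Lambda\le\mu\Lambda_\mu$.

b) Since $\Lambda$ has $O(r^{2n})$ eigenvalues below $r$, we have $\Tr\Lambda_\mu^b\lesssim\mu^{2n}$.
\end{proof}

\subsection{Resolvents with loss}

From now on $P\in\Psi^d$ has principal symbol $p$, and $R=R(\lambda)=(\lambda-P)^{-1}$.

\begin{definition}\label{def:loss}
Let $\sigma\ge0$. We say that $P$ has a \emph{resolvent with loss $\sigma$} on $\Omega$ if
$\lambda-P:\scrS\to\scrS$ is bijective for all $\lambda\in\Omega$ and there is an $M\ge0$ such that
\[
 R^k\in\cO\big(M-k(d-\sigma),\,-k(d-\sigma)_+\big)\qquad\forall\;k\in\N.
\]
\end{definition}

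The condition becomes weaker as $\sigma$ grows. It implies that $\Omega$ lies in the
resolvent set of the closure of $P|_{\scrS}$ in each $\cH^t$. Hence $R$ is holomorphic on
$\Omega$ with values in the bounded operators $\cH^t\to\cH^{t+(d-\sigma)_+}$, and
$\partial_\lambda R^k=-kR^{k+1}$. We give two sufficient conditions.

\begin{proposition}\label{prop:subelliptic}
Let $0\le\sigma<2$ and $\gamma=(d-\sigma)_+$. Assume that
\begin{equation}\label{eq:subelliptic}
 \mu^{d-\sigma}\|u\|_{\gamma,\mu}\lesssim\|(\lambda-P)u\|,\qquad
 \mu^{d-\sigma}\|u\|_{\gamma,\mu}\lesssim\|(\bar\lambda-P^*)u\|
\end{equation}
for $u\in\scrS$ and $\lambda\in\Omega$. Then $P$ has a resolvent with loss $\sigma$ on $\Omega$.
\end{proposition}
\begin{proof}
Let $k\in\Z$ and $\rho=\tau\mu$ with $\tau\ge1$. Since
$[P,\Lambda_\rho^2]=\rho^{-2}[P,\Lambda^2]$, the operator
$[P,\Lambda_\rho^{2k}]\Lambda_\rho^{-2k}$ is a sum of $|k|$ terms
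\[
 \pm\big(\Lambda_\rho^{2i}\,[P,\Lambda^2]\Lambda^{-d}\,\Lambda_\rho^{-2i}\big)\;
 \Lambda^d(\rho^2+\Lambda^2)^{-1},\qquad |i|\le|k|.
\]
As $[P,\Lambda^2]\in\Psi^d$, the first factor is bounded uniformly in $\rho$ by Lemma
\ref{lem:O}. Therefore
\[
 \|[P,\Lambda_\rho^{2k}]\Lambda_\rho^{-2k}v\|\le C_k\,\varepsilon(\tau)\,\mu^{d-2}\|v\|_{\gamma,\mu},
 \qquad\varepsilon(\tau)=\sup_{y\ge0}\frac{y^d\spk y^{-\gamma}}{\tau^2+y^2}.
\]
Because $\gamma>d-2$, we have $\varepsilon(\tau)\to0$ for $\tau\to\infty$. Apply
\eqref{eq:subelliptic} to $v=\Lambda_\rho^{2k}u$ and fix $\tau=\tau(k)$ so large that the
commutator is absorbed by the left-hand side. Since
$\tau^{-1}\Lambda_\mu\le\Lambda_\rho\le\Lambda_\mu$, we get
\begin{equation}\label{eq:all-k}
 \mu^{d-\sigma}\|u\|_{2k+\gamma,\mu}\le C_k'\|(\lambda-P)u\|_{2k,\mu},\qquad\lambda\in\Omega.
\end{equation}
By density this holds for $u\in\cH^{2k+d}$. Thus $\lambda-P$ is injective on $\scrS'$ and
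$(\lambda-P)\scrS$ is closed in $\scrS$. Likewise $\bar\lambda-P^*$ is injective on $\scrS'$, so
$(\lambda-P)\scrS=\scrS$. Now \eqref{eq:all-k} gives $R\in\cO(\sigma-d,-\gamma)$, and the claim
follows with $M=0$.
\end{proof}

An elliptic $P$ will be regarded as a closed operator in $L^2(\R^n)$ with domain $\cH^d$.

\begin{proposition}\label{prop:temperate}
Let $P$ be elliptic, and assume that $R(\lambda)$ exists and satisfies
$\|R(\lambda)\|\lesssim|\lambda|^{M_0}$ on $\Omega_\sigma$ for some $M_0\ge0$. If $\sigma'>\sigma$,
then $P$ has a resolvent with loss $\sigma$ on $\Omega_{\sigma'}$, after enlarging $r_0$.
\end{proposition}
\begin{proof}
Bijectivity on $\scrS$ follows from elliptic regularity. For large $\lambda\in\Omega_{\sigma'}$,
the disc about $\lambda$ of radius $c\mu^{d-\sigma}$ lies in $\Omega_\sigma$, with a fixed $c>0$.
Cauchy's inequalities yield $\|R^k\|\lesssim\mu^{M-k(d-\sigma)}$ for all $k\in\N_0$, where
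$M=d(M_0+1)$. The same bound follows for $(P/\lambda)^kR^k=(R-\lambda^{-1})^k$. By ellipticity,
$\|u\|_{jd,\mu}\asymp\|u\|+\|(P/\lambda)^ju\|$ for $j\in\N_0$. Since $R$ commutes with $P$,
\[
 \|R^ku\|_{(j+k)d,\mu}\lesssim\mu^{M-k(d-\sigma)}\|u\|_{jd,\mu},\qquad j\in\N_0.
\]
The same is true for the adjoint. By duality and interpolation,
$R^k\in\cO(M-k(d-\sigma),-kd)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sectors of finite type}\label{sec:3}

In this section we derive \eqref{eq:subelliptic} from a condition on the symbol. Let
$\Sigma\ni0$ be a closed sector with vertex $0$ and opening less than $2\pi$; a ray is
allowed. We denote by $H_f$ the Hamilton vector field of $f$ and by $p^{(d-1)}$ the second
homogeneous component of the symbol of $P$.

\begin{definition}\label{def:type}
$P$ is of \emph{type} $k\in\N_0$ with respect to $\Sigma$ if for every $z_0\neq0$ with
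$p(z_0)\in\Sigma$ there is a $\beta\in\C$, $|\beta|=1$, such that
\begin{itemize}
 \item[(F1)] $\re(\beta p)\ge0$ near $z_0$, and $\re(\beta\zeta)\le0$ for all $\zeta\in\Sigma$
  near $p(z_0)$;
 \item[(F2)] $H^j_{\im(\beta p)}\re(\beta p)(z_0)\neq0$ for some $1\le j\le k$;
 \item[(F3)] $p^{(d-1)}=0$ near $z_0$.
\end{itemize}
\end{definition}

Type $0$ means that $p$ has no values in $\Sigma$; for $\Sigma=[0,+\infty)$ this is (A).
An operator of any type satisfies
\begin{equation}\label{eq:noncritical}
 \nabla p(z)\neq0\qquad\forall\;z\neq0.
\end{equation}
This follows from (F2) at the zeros of $p$, and from Euler's identity elsewhere.

We need the subelliptic estimate of \cite{DSZ} in the following form, which is a special
case of \cite[Theorem 1.2]{Sj}.

\begin{theorem}[Dencker--Sj\"ostrand--Zworski, Sj\"ostrand]\label{thm:DSZ}
Let $f\in C^\infty(\R^{2n})$ satisfy $\re f\ge0$ and be equal to a constant with positive real
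part outside a compact set. Let $\zeta_0\in i\R$ be a value of $f$, and assume that at each
point of $f^{-1}(\zeta_0)$ one has $H^j_{\im f}\re f\neq0$ for some $1\le j\le k$. Then
$\zeta-f^w(x,hD)$ is invertible in $L^2(\R^n)$, with inverse of norm $O(h^{-k/(k+1)})$,
uniformly for small $h>0$ and for $\zeta$ near $\zeta_0$ with $\re\zeta\le0$.
\end{theorem}

\begin{proposition}\label{prop:type}
Let $P$ be of type $k$ with respect to $\Sigma$, and put $\sigma_0=2k/(k+1)$. Assume that $P$ is
elliptic or that $d>\sigma_0$. Then, for every $\sigma\in(\sigma_0,2)$, the estimates
\eqref{eq:subelliptic} hold for all sufficiently large $\lambda\in\Sigma$.
\end{proposition}
\begin{proof}
Since $P^*$ is of type $k$ with respect to the complex conjugate sector, it suffices to
treat $P$. For a function $f$ and $r\ge1$, let $f_r$ be the Weyl quantization of $f(z/r)$. It
is unitarily equivalent to $f^w(x,hD)$ with $h=r^{-2}$. Let $\gamma=(d-\sigma)_+$. Put
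$\gamma_0=d$ if $P$ is elliptic and $\gamma_0=d-\sigma_0$ otherwise; then $\gamma_0>\gamma$.

\emph{Step 1: local models.} Given $z_0\neq0$, take a cut-off function $0\le\chi\le1$, supported
in a small neighborhood of $z_0$, such that $V=\{\chi=1\}$ is a closed ball centered at $z_0$.
Put
\[
 f=\chi p+(1-\chi)(p(z_0)+\eta).
\]
If $p(z_0)\notin\Sigma$, let $\eta=0$ and $(\nu,\nu')=(0,1)$. The range of $f$ is then disjoint
from $\Sigma$. If $p(z_0)\in\Sigma$, let $\eta$ be a small positive multiple of $\bar\beta$ and
$(\nu,\nu')=(\sigma_0,2)$. By (F1) we have $\re(\beta p(z_0))=0$ and $\re(\beta f)\ge0$, while
$\re(\beta\zeta)\le0$ for $\zeta\in\Sigma$ near the range of $f$. The zeros of $\re(\beta f)$ lie
in $V$, where $f$ and $p$ agree to infinite order and (F2), (F3) hold. So Theorem
\ref{thm:DSZ} applies to $\beta f$ at $\beta\zeta_0$, for every $\zeta_0\in\Sigma$ in the range of
$f$. For $\zeta_0$ off this range, $\zeta_0-f$ is semiclassically elliptic, and for large
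$\zeta$ we have the Neumann series. By compactness we obtain in both cases
\[
 \|(\zeta-f_r)^{-1}\|\lesssim r^\nu,\qquad\zeta\in\Sigma,\quad r\text{ large}.
\]
If $P$ is elliptic, we may assume that $0$ is not a value of $f$, and the bound improves to
$O(1)$ for small $\zeta$. Hence, for fixed $c>0$, large $\lambda\in\Sigma$ and $r\ge c\mu$, the
operator $G_r=(\lambda-r^df_r)^{-1}$ satisfies
\begin{equation}\label{eq:G}
 \|G_r\|\lesssim r^{\nu-d},\qquad\|G_r\|\lesssim\mu^{\sigma_0-d}(\mu/r)^{\gamma_0}.
\end{equation}

\emph{Step 2: localization.} Let $\psi$ be smooth and supported in $V$, and put
$E_r=r^df_r\psi_r-\psi_rP$. Then
\begin{equation}\label{eq:local}
 \psi_ru=\chi_rG_r\psi_r(\lambda-P)u-\chi_rG_rE_ru+(\psi_r-\chi_r\psi_r)u.
\end{equation}
For every $t\in\R$, the symbols $\psi(z/r)$ and $\chi(z/r)$ are $O(r^{-t})$ in $\Gamma^t_{1,0}$,
while $f(z/r)$ is bounded in $\Gamma^0_{1,0}$. If $a$ is the full symbol of $P$, then
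$\psi(z/r)(a-p)(z)$ is $O(r^{d-\nu'-t})$ in $\Gamma^t_{1,0}$; for $\nu'=2$ this uses (F3). By
\eqref{eq:product}, $E_r=O(r^{d-\nu'-\gamma})$ in $\Psi^\gamma_{1,0}$ and
$\psi_r-\chi_r\psi_r=O(r^{-2})$ in $\Psi^0_{1,0}$. Thus, for $r\ge c\mu$,
\[
 \|E_ru\|\lesssim r^{d-\nu'}(\mu/r)^\gamma\|u\|_{\gamma,\mu},\qquad
 \|\chi_rv\|_{\gamma,\mu}\lesssim(r/\mu)^\gamma\|v\|,
\]
and \eqref{eq:G}, \eqref{eq:local} give
\begin{equation}\label{eq:piece}
 \|\psi_ru\|_{\gamma,\mu}\lesssim
 \mu^{\sigma_0-d}(\mu/r)^{\gamma_0-\gamma}\|(\lambda-P)u\|+r^{\nu-\nu'}\|u\|_{\gamma,\mu}.
\end{equation}

\emph{Step 3: the central part.} Let $\phi,\tilde\phi\in C_c^\infty(\R^{2n})$ with $\phi=1$ near
$0$ and $\tilde\phi\phi=\phi$. Let $\rho=c\mu\ge1$ and let $P_0$ have the symbol
$\tilde\phi(z/\rho)a(z)$. For $t\ge0$, both $\phi(z/\rho)$ and $\tilde\phi(z/\rho)$ are $O(\rho^t)$
in $\Gamma^{-t}_{1,0}$. So $\|P_0\|\lesssim\rho^d$, and we fix $c$ such that
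$\|P_0\|\le|\lambda|/2$. By \eqref{eq:product}, $P_0\phi_\rho-\phi_\rho P=O(\rho^{(d-2)_+})$ in
$\Psi^0_{1,0}$. Since $1-\tilde\phi(z/\rho)$ is $O(\rho^{-2})$ in $\Gamma^2_{1,0}$, also
$\phi_\rho-\tilde\phi_\rho\phi_\rho=O(\rho^{-2})$ in $\Psi^0_{1,0}$. The analogue of
\eqref{eq:local}, with $(\lambda-P_0)^{-1}$ in place of $G_r$, yields
\begin{equation}\label{eq:center}
 \|\phi_\rho u\|_{\gamma,\mu}\lesssim\mu^{-d}\|(\lambda-P)u\|+\mu^{-\min(d,2)}\|u\|_{\gamma,\mu}.
\end{equation}

\emph{Step 4: summation.} Write $\phi(z/2)-\phi(z)$ as a finite sum of functions $\psi$ as in
Step 2. Then $u=\phi_\rho u+\sum_{i\ge0}\sum_\psi\psi_{2^i\rho}u$ in $\scrS$. Since $\gamma_0>\gamma$
and $\nu<\nu'$, adding \eqref{eq:piece} and \eqref{eq:center} gives
\[
 \|u\|_{\gamma,\mu}\lesssim\mu^{\sigma_0-d}\|(\lambda-P)u\|+\mu^{-\varepsilon}\|u\|_{\gamma,\mu}
\]
with some $\varepsilon>0$. For large $\mu$ the last term is absorbed.
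\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A differential equation for resolvent traces}\label{sec:4}

Throughout this section $P$ satisfies \eqref{eq:noncritical} and has a resolvent with loss
$\sigma<2$ on an admissible set $\Omega$. Enlarging $\sigma$, we may assume $1\le\sigma<2$. We
write $\cD=\lambda\partial_\lambda$ and call
\[
 w(m,N)=m-N(d-\sigma)
\]
the \emph{weight} of the pair $(m,N)\in\R\times\N$.

\subsection{Terms of low weight}

\begin{lemma}\label{lem:neumann}
Let $A\in\Psi^m_{1,0}$, $b\ge0$, and $w=w(m,N)\le-b$. Put $L=\lfloor(-m-b)_+/d\rfloor$. Then
$AP^\ell\in\Psi^{-b}_{1,0}$ for $\ell<L$, and
\[
 AR^N=\sum_{\ell<L}\binom{N+\ell-1}{\ell}\lambda^{-N-\ell}AP^\ell+E(\lambda),
\]
where $\cD^iE\in\cO(w+b+d+M+2i,\,-b)$ for all $i\in\N_0$. The estimates are uniform for $A$ in
bounded sets.
\end{lemma}
\begin{proof}
Let first $m>-b$. Then $L=0$, $m_+\le m+b$, and $N(d-\sigma)=m-w>0$. The operator $\cD^iE$ is a
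linear combination of
\[
 \lambda^jAR^{N+j}\in\cO\big(m_++M-N(d-\sigma)+j\sigma,\,w\big),\qquad 0\le j\le i,
\]
which gives the claim. Now let $m\le-b$, so that $-b-d<m+Ld\le-b$. Differentiate
$R=\sum_{\ell<L}\lambda^{-1-\ell}P^\ell+\lambda^{-L}P^LR$ exactly $N-1$ times. It follows that
$\cD^iE$ is a linear combination of
\[
 \lambda^{j-L-N}AP^LR^j\in\cO\big(M-(L+N)d+j\sigma,\,-b\big),\qquad1\le j\le N+i,
\]
and it remains to use $-Ld<m+b+d$.
\end{proof}

For $A\in\cF^m$ and $N\in\N$ define
\[
 T_N(A)(s,\lambda)=\Tr\big(A(s)R(\lambda)^N\big).
\]
This is holomorphic for $\re s>m+2n$ and $\lambda\in\Omega$, and
$\partial_\lambda T_N(A)=-NT_{N+1}(A)$. Two functions of $(s,\lambda)$ will be identified if they
agree for large $\re s$.

\begin{definition}
For $K\in\N$, let $\cR_K$ be the space of functions of the form
\[
 \sum_{\ell=1}^{K-1}b_\ell(s)\lambda^{-\ell}+g(s,\lambda),
\]
where $b_\ell$ and $g$ are holomorphic for $\re s>-K$ and $\lambda\in\Omega$, and
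$\cD^ig=O(|\lambda|^{-K})$ on $\Omega$ for $0\le i\le K$, locally uniformly in $s$.
\end{definition}

The space $\cR_{K+1}$ and its images under $\cD$ and $\partial_\lambda$ are contained in $\cR_K$.

\begin{lemma}\label{lem:low-weight}
For every $K$ there is a number $w_K$ such that $T_N(\cF^m)\subset\cR_K$ whenever
$w(m,N)\le-w_K$.
\end{lemma}
\begin{proof}
For $\re s>-K$ apply Lemma \ref{lem:neumann} to $A(s)\in\Psi^{m+K}_{1,0}$, with $b=2n+1$. By
Lemma \ref{lem:O}, the trace norm of $\cD^iE$, $i\le K$, is $O(\mu^{w(m,N)+C})$, where $C$
depends only on $K$, $M$, $n$ and $d$.
\end{proof}

\subsection{Integration by parts under the trace}

For $A=a^w$ and $1\le j\le2n$ let $\partial_jA=(\partial_{z_j}a)^w$. Then $\partial_jA=[Y_j,A]$, where
$Y_j=iD_{x_j}$ and $Y_{n+j}=-ix_j$ for $j\le n$. We put $\delta A=[P,A]$ and
\[
 P_{j,k}=\delta^k(\partial_jP)\in\Psi^{d-1+k(d-2)},\qquad k\in\N_0.
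\]

\begin{lemma}\label{lem:parts}
Let $B\in\cF^m$ and $N,K\in\N$. For all sufficiently large $k_0$,
\[
 T_N(\partial_jB)+N\,T_{N+1}(B\,\partial_jP)
 +\sum_{k=1}^{k_0-1}\binom{N+k}{k+1}T_{N+k+1}(BP_{j,k})\in\cR_K.
\]
\end{lemma}
\begin{proof}
It is enough to treat $N=1$; the general case follows by replacing $K$ with $K+N-1$ and
applying $(-\partial_\lambda)^{N-1}/(N-1)!$. Given $t$, the operator $B(s)R$ maps $\cH^{-t}$ to
$\cH^t$ once $\re s$ is large. Hence, for large $\re s$,
\[
 0=\Tr\,[Y_j,BR]=\Tr\big((\partial_jB)R\big)+\Tr\big(BR(\partial_jP)R\big).
\]
Iterating the identity $RA=AR+R(\delta A)R$ gives
\[
 R(\partial_jP)R=\sum_{k=0}^{k_0-1}P_{j,k}R^{k+2}+RW,\qquad W=P_{j,k_0}R^{k_0+1}.
\]
We have to show that $\Tr(BRW)\in\cR_K$. The weight belonging to $W$ is
\[
 w\big(d-1+k_0(d-2),\,k_0+1\big)=\sigma-1-k_0(2-\sigma),
\]
which tends to $-\infty$ with $k_0$. Apply Lemma \ref{lem:neumann} to $W$ with
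$b=(m+K)_++2n+1$. Every explicit term in that lemma contains the factor $\lambda^{-k_0-1}$.
Therefore $\cD^iW\in\cO(-a,-b)$ for $i\le K$, where $a\to+\infty$ as $k_0\to\infty$. On the
other hand, for $\re s>-K$ and $i\le K$ we have $\cD^i(BR)\in\cO(C,m+K)$, locally uniformly
in $s$, with $C$ independent of $k_0$. Lemma \ref{lem:O}.b) completes the proof.
\end{proof}

\subsection{The Euler equation}

Define the vector spaces
\[
 \cT^m=\bigcap_{K\in\N}\big(T_1(\cF^m)+\cR_K\big),\qquad m\in\R.
\]
Then $\cT^{m-1}\subset\cT^m$. By Lemma \ref{lem:low-weight}, for each $K$ we have
$\cT^m\subset\cR_K$ if $m$ is sufficiently negative.

\begin{proposition}\label{prop:euler}
For all $m\in\R$ and $N\in\N$ the following holds:
\begin{itemize}
 \item[a)] $T_N(\cF^m)\subset\cT^{m-(N-1)d}$.
 \item[b)] The operator $\cD+1-\frac{m+2n-s}{d}$ maps $\cT^m$ into $\cT^{m-1}$.
 \item[c)] Every element of $\cT^m$ extends holomorphically to $\re s>m+2n-d$.
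\end{itemize}
\end{proposition}
\begin{proof}
a) Fix $K$. We show that
\begin{equation}\label{eq:reduction}
 T_N(\cF^m)\subset T_1(\cF^{m-(N-1)d})+\cR_K.
\end{equation}
This is trivial for $N=1$, and it holds for $w(m,N)\le-w_K$ by Lemma \ref{lem:low-weight}. We
argue by induction on the weight, in steps of length $2-\sigma$. So let $N\ge2$,
$w=w(m,N)$, and assume \eqref{eq:reduction} for all pairs of weight at most $w-(2-\sigma)$.

By \eqref{eq:noncritical} there are $V_j\in\Psi^{1-d}$ with principal symbols
$\overline{\partial_{z_j}p}/|\nabla p|^2$. For $A\in\cF^m$ let $B_j=AV_j\in\cF^{m+1-d}$. Then
$A-\sum_jB_j\partial_jP\in\cF^{m-1}$. Apply Lemma \ref{lem:parts} to $B_j$, with $N-1$ in place
of $N$, and solve for $T_N(B_j\partial_jP)$. It follows that, modulo $\cR_K$, the function
$T_N(A)$ is a finite sum of elements of the spaces $T_{N'}(\cF^{m'})$, where $(m',N')$ is one of
\[
 (m-1,N),\qquad(m-d,N-1),\qquad(m+k(d-2),N+k)\quad(k\ge1).
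\]
The weights of these pairs are $w-1$, $w-\sigma$ and $w-k(2-\sigma)$. Since $1\le\sigma<2$, the
induction hypothesis applies to all of them. The numbers $m'-(N'-1)d$ are smaller than
$m-(N-1)d$ by the integers $1$, $0$ and $2k$, respectively. This proves \eqref{eq:reduction}.

b) Let $A\in\cF^m$ and now put $B_j=Az_j^w\in\cF^{m+1}$. Euler's identity for the principal
symbols of $A$ and $P$ gives
\[
 \sum_j\partial_jB_j-(m+2n-s)A\in\cF^{m-1},\qquad
 \sum_jB_j\partial_jP-d\,AP\in\cF^{m+d-1}.
\]
Apply Lemma \ref{lem:parts} with $N=1$ and sum over $j$. By a) we have
$T_2(\cF^{m+d-1})\subset\cT^{m-1}$ and $T_{k+2}(B_jP_{j,k})\in\cT^{m-2k}$. Since $K$ is arbitrary,
\[
 (m+2n-s)\,T_1(A)+d\,T_2(AP)\in\cT^{m-1}.
\]
In view of $PR^2=\lambda R^2-R$, this means
\begin{equation}\label{eq:euler}
 (m+2n-d-s)\,T_1(A)+d\,\lambda\,T_2(A)\in\cT^{m-1}.
\end{equation}
As $\lambda T_2(A)=-\cD T_1(A)$, the operator in b) maps $T_1(\cF^m)$ into $\cT^{m-1}$. It also
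maps $\cR_{K+1}$ into $\cR_K$, and b) follows.

c) Let $0\le\tau\le d$ and assume that, for all $m$, the elements of $\cT^m$ extend
holomorphically to $\re s>m+2n-\tau$. This is true for $\tau=0$. Since $T_2(A)\in\cT^{m-d}$ by
a), we may divide \eqref{eq:euler} by $m+2n-d-s$ and obtain the same statement with
$\min(\tau+1,d)$ in place of $\tau$. Finitely many steps lead to $\tau=d$.
\end{proof}

\begin{lemma}\label{lem:ode}
Let $\alpha_0,\ldots,\alpha_{J-1},-\kappa$ be distinct real numbers. If $u$ is holomorphic on
$\Omega$ and $\prod_{j<J}(\cD-\alpha_j)u=O(|\lambda|^{-\kappa})$, then
$u=\sum_{j<J}c_j\lambda^{\alpha_j}+O(|\lambda|^{-\kappa})$ on $\Omega$ with constants $c_j$.
\end{lemma}
\begin{proof}
Let $J=1$ and $v=\lambda^{-\alpha_0}u$, so that $\cD v=O(|\lambda|^{-\kappa-\alpha_0})$. Since $\Omega$
is admissible, any two points of $\Omega\cap\{r\le|\lambda|\le2r\}$ can be joined within this set
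by a path of uniformly bounded length with respect to $|d\lambda|/|\lambda|$. So the
oscillation of $v$ on this set is $O(r^{-\kappa-\alpha_0})$. Summing over dyadic $r$, we find
$v=c_0+O(|\lambda|^{-\kappa-\alpha_0})$, where $c_0=\lim v$ if $\kappa+\alpha_0>0$ and $c_0=0$
otherwise. The general case follows by induction, because
$(\cD-\alpha_0)\lambda^{\alpha_j}$ is a non-zero multiple of $\lambda^{\alpha_j}$ for $j\ge1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Trace expansions and their range of validity}\label{sec:5}

\subsection{The resolvent trace}

Let $P$ satisfy \eqref{eq:noncritical} and have a resolvent with loss $\sigma<2$ on $\Omega$.
Let $Q\in\Psi^\omega$ and $\omega-dN<-2n$. By Proposition \ref{prop:euler},
\[
 F(s,\lambda)=\Tr\big(\Lambda^{-s}QR(\lambda)^N\big)\in\cT^{\omega-(N-1)d}
\]
extends holomorphically to the half-plane $\re s>\omega+2n-dN$, which contains $s=0$. If $QR^N$
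is of trace class, then $F(0,\lambda)=\Tr(QR^N)$, since $\Lambda^{-s}\to1$ strongly for $s\to0^+$.
This is always the case when $P$ is elliptic, and also when $\omega-N(d-\sigma)_+<-2n$. If $QR^N$
is not of trace class, we take $F(0,\lambda)$ as the definition of $\Tr(QR^N)$.

\begin{theorem}\label{thm:main}
Let $P\in\Psi^d$ with real $d>0$. Assume that $\nabla p\neq0$ on $\R^{2n}\setminus\{0\}$ and that
$P$ has a resolvent with loss $\sigma<2$ on the admissible set $\Omega$. Let $Q\in\Psi^\omega$,
$\omega\in\R$, and $N\in\N$ with $\omega-dN<-2n$. Then the expansion \eqref{eq:expansion} holds
for $|\lambda|\to\infty$, uniformly in $\Omega$, with
\[
 c_\ell'=\frac1d\binom{N+\ell-1}{\ell}\res(QP^\ell)
\]
and, if $\omega+2n+d\ell\notin\N_0$,
\[
 c_\ell''=\binom{N+\ell-1}{\ell}\TR(QP^\ell).
\]
For the remaining $\ell$, the power $\lambda^{-N-\ell}$ already occurs in the first sum of
\eqref{eq:expansion}, and one can take $c_\ell''=0$.
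\end{theorem}
\begin{proof}
Put
\[
 \alpha_j(s)=\frac{\omega+2n-j-s}{d}-N,\qquad
 \zeta_\ell(s)=\binom{N+\ell-1}{\ell}\Tr(\Lambda^{-s}QP^\ell).
\]
Let $\varepsilon_\ell=1$ if $j_\ell:=\omega+2n+d\ell$ belongs to $\N_0$, and $\varepsilon_\ell=0$
otherwise. In the first case $\alpha_{j_\ell}(s)=-N-\ell-s/d$. Fix a large $\kappa$ different
from all $-\alpha_j(0)$, and an integer $K>\kappa$. Consider
\[
 G(s,\lambda)=F(s,\lambda)-\sum_{N+\ell<K}\zeta_\ell(s)
 \big(1-\varepsilon_\ell\lambda^{-s/d}\big)\lambda^{-N-\ell}.
\]
By Section \ref{sec:2.1}, $\zeta_\ell$ has at most a simple pole at $s=0$, and none if
$\varepsilon_\ell=0$. Hence $G$ is holomorphic at $s=0$ and, with $c_\ell'$, $c_\ell''$ as in the
statement,
\begin{equation}\label{eq:G0}
 G(0,\lambda)=\Tr(QR^N)-\sum_{N+\ell<K}\big(c_\ell'\log\lambda+c_\ell''\big)\lambda^{-N-\ell}.
\end{equation}

Let $\Theta(s)=\prod_{j<J}(\cD-\alpha_j(s))$. By Proposition \ref{prop:euler}.b),
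$\Theta F\in\cT^{\omega-(N-1)d-J}$. Choose $J$ so large that this space is contained in $\cR_K$
and that $J>j_\ell$ whenever $N+\ell<K$. Then $\Theta(s)$ annihilates the terms
$\varepsilon_\ell\lambda^{-N-\ell-s/d}$, and it maps $\lambda^{-N-\ell}$ to a multiple of itself.
Therefore
\[
 \Theta(s)G(s,\lambda)=\sum_{\ell=1}^{K-1}b_\ell(s)\lambda^{-\ell}+g(s,\lambda),
\]
where, in the half-plane $\re s>-K$, the $b_\ell$ are meromorphic and $g$ is holomorphic and
$O(|\lambda|^{-K})$.

If $\re s$ is sufficiently large, Lemma \ref{lem:neumann} with $A=\Lambda^{-s}Q$ and $b=2n+1$
gives
\[
 \cD^i\Big(F(s,\lambda)-\sum_{N+\ell<K}\zeta_\ell(s)\lambda^{-N-\ell}\Big)=O(|\lambda|^{-K}),
 \qquad0\le i\le J.
\]
For such $s$ we thus have $\Theta G=O(|\lambda|^{-K})$, so that all $b_\ell(s)$ vanish. By analytic
continuation the $b_\ell$ vanish identically. Setting $s=0$, we arrive at
\[
 \prod_{j<J}\big(\cD-\alpha_j(0)\big)\,G(0,\lambda)=O(|\lambda|^{-K}).
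\]
Lemma \ref{lem:ode} yields $G(0,\lambda)=\sum_{j<J}c_j\lambda^{\alpha_j(0)}+O(|\lambda|^{-\kappa})$.
The $c_j$ with $\alpha_j(0)>-\kappa$ are uniquely determined by this and \eqref{eq:G0}, so they
do not change when $\kappa$ is increased. Since $\kappa$ is arbitrarily large, the theorem
follows.
\end{proof}

In the parameter-elliptic theory on closed manifolds, such formulas for $c'_\ell$ and
$c''_\ell$ are classical, cf.\ \cite{KV,Le}. Combining the theorem with Propositions
\ref{prop:subelliptic} and \ref{prop:type}, we obtain a version whose hypotheses involve only
the symbol:

\begin{corollary}\label{cor:finite-type}
Let $P\in\Psi^d$, $d>0$, be of type $k$ with respect to $\Sigma$. Assume that $P$ is elliptic or
that $d>2k/(k+1)$. Then the resolvent exists for large $\lambda\in\Sigma$, and the conclusion of
Theorem \ref{thm:main} holds uniformly in $\Sigma$, boundary rays included.
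\end{corollary}

The case $k=0$, $d\in\N$, $\Sigma=[0,+\infty)$ gives \cite[Theorem 5.6]{Se}.

\subsection{A characterization for elliptic operators}

\begin{lemma}\label{lem:converse}
Let $P$ be elliptic and let $X\subset\{|\lambda|\ge1\}$ be a subset of its resolvent set. If
$\Tr(QR(\lambda))$ is bounded on $X$ for every smoothing operator $Q$, then $\|R(\lambda)\|$ is
polynomially bounded on $X$.
\end{lemma}
\begin{proof}
Taking $Q$ of rank one, we see that $(R(\lambda)u,v)_{L^2}$ is bounded on $X$ for all
$u,v\in\scrS$. By the Banach--Steinhaus theorem for bilinear forms on Fr\'echet spaces,
$R(\lambda):\cH^t\to\cH^{-t}$ is uniformly bounded for some $t\ge0$. Let $B\in\Psi^{-d}$ be a
parametrix, $BP=1-S$ and $PB=1-S'$ with smoothing $S,S'$. Then
\[
 R=(\lambda B+S)R-B=R(\lambda B+S')-B.
\]
Suppose that $R:\cH^{t_1}\to\cH^{-t_2}$ is polynomially bounded, where $t_1,t_2\ge0$. The first
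identity allows us to replace $t_2$ by $(t_2-d)_+$, and the second $t_1$ by $(t_1-d)_+$. After
finitely many steps $t_1=t_2=0$.
\end{proof}

\begin{theorem}\label{thm:iff}
Let $P\in\Psi^d$, $d>0$, be elliptic, and let $\Omega_\sigma$ be as in \eqref{eq:parabolic}. The
following are equivalent:
\begin{itemize}
 \item[a)] For some $\sigma<2$ and some $r_0$, the resolvent exists on $\Omega_\sigma$ and its norm
  in $L^2(\R^n)$ is polynomially bounded there.
 \item[b)] For some $\sigma<2$ and some $r_0$, the resolvent exists on $\Omega_\sigma$ and an
  expansion of the form \eqref{eq:expansion} holds uniformly in $\Omega_\sigma$, for all
  $\omega\in\R$, $Q\in\Psi^\omega$ and $N\in\N$ with $\omega-dN<-2n$.
\end{itemize}
\end{theorem}
\begin{proof}
Ellipticity implies \eqref{eq:noncritical} by Euler's identity. So a) implies b) by
Proposition \ref{prop:temperate}, with $\sigma<\sigma'<2$, and Theorem \ref{thm:main}. If b) holds,
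then $\Tr(QR)$ is bounded on $\Omega_\sigma$ for smoothing $Q$, and Lemma \ref{lem:converse} gives
a).
\end{proof}

Other rays are reduced to the positive axis by multiplying $P$ with a constant.

\subsection{The heat trace}

\begin{corollary}\label{cor:heat}
Let $P$ satisfy \eqref{eq:noncritical} and have a resolvent with loss $\sigma<\min(d,2)$ on
$\{\re\lambda\ge0,\ |\lambda|\ge r_0\}$. Assume that $\re(Pu,u)_{L^2}\le C\|u\|^2$ on $\scrS$. Then,
for $Q\in\Psi^\omega$ and $t>0$, the operator $Qe^{tP}$ is of trace class, and
\[
 \Tr(Qe^{tP})\sim_{t\to0^+}\sum_{j=0}^\infty\tilde c_j\,t^{\frac{j-\omega-2n}{d}}
 +\sum_{\ell=0}^\infty\Big(\tilde c_\ell''-\frac{\res(QP^\ell)}{d\cdot\ell!}\log t\Big)t^\ell.
\]
\end{corollary}
\begin{proof}
The closure of $P$ generates a semigroup by the Lumer--Phillips theorem. Fix $N$ so large that
all exponents in \eqref{eq:expansion} are less than $-1$ and that both $R^N$ and $QR^N$ have
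trace norm $O(|\lambda|^{-2})$. This is possible by Lemma \ref{lem:O}, since $\sigma<d$. For all
large $c$, Laplace inversion gives
\[
 Qe^{tP}=\frac{(N-1)!}{2\pi i\,t^{N-1}}\int_{\re\lambda=c}e^{t\lambda}QR(\lambda)^N\,d\lambda,
\]
with convergence in trace norm. For small $t$ take $c=1/t$ and insert \eqref{eq:expansion}. A
remainder $O(|\lambda|^{-\kappa})$ contributes $O(t^{\kappa-N})$. The other terms are evaluated by
the formula $\frac1{2\pi i}\int e^{t\lambda}\lambda^\alpha d\lambda=t^{-\alpha-1}/\Gamma(-\alpha)$
and its derivative in $\alpha$.
\end{proof}

\subsection{Examples and optimality}

\begin{example}[A non-elliptic operator]
On $\R^2_{y,v}$, with dual variables $(\xi,\eta)$, consider the perturbed
Kramers--Fokker--Planck operator
\[
 -P=-\partial_v^2+\tfrac14v^2+v\partial_y-ay\partial_v+P',\qquad
 a\in\R\setminus\{0\},\quad P'\in\Psi^0.
\]
Here $-p=\eta^2+\frac14v^2+i(v\xi-ay\eta)$. This symbol vanishes on the plane $v=\eta=0$, and
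$\re p<0$ elsewhere. On that plane, $H^2_{\im p}\re(-p)=2\xi^2+\frac12a^2y^2$. So $P$ is of type
$2$ with respect to $\{\re\lambda\ge0\}$, with $\beta=-1$. As $d=2>4/3$, Corollaries
\ref{cor:finite-type} and \ref{cor:heat} apply.
\end{example}

\begin{example}[The complex harmonic oscillator]
The operator $P=D^2+ix^2$ on $\R$ is of type $2$ with respect to the sector
$\pi/2\le\arg\lambda\le2\pi$: take $\beta=1$ where $\xi=0$ and $\beta=-i$ where $x=0$. Hence
\eqref{eq:expansion} holds uniformly in this closed sector, whereas parameter-ellipticity
holds only in its interior. On each of the remaining rays the resolvent is not polynomially
bounded \cite{Da}. By Lemma \ref{lem:converse}, the expansion fails there for some $Q$, even if
the ray is free of eigenvalues.
\end{example}

\begin{example}[An operator without any Agmon direction]
Let $P=(D^2+ix^2)^4+P'$ with $P'\in\Psi^6$. Then $p=(\xi^2+ix^2)^4$ takes every non-zero complex
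value, so that $P$ is not parameter-elliptic on any ray. The value $p(x,\xi)$ is positive
exactly on the coordinate axes. There $\im p=4x^2\xi^2(\xi^4-x^4)$ vanishes exactly to second
order, and $H_{\re p}$ is transversal to the axes. Thus $P$ is of type $2$ with respect to
$[0,+\infty)$, with $\beta=\pm i$, and \eqref{eq:expansion} holds for $\lambda\to+\infty$.
\end{example}

\begin{proposition}\label{prop:sharp}
\begin{itemize}
 \item[a)] For all $n\ge1$ and $d>0$, the elliptic operator $P=\Lambda^d-i\Lambda^{d-2}$ has a
  resolvent with loss $2$ on $[1,+\infty)$, but \eqref{eq:expansion} fails for $Q=1$ and all
  large $N$.
 \item[b)] For $n=1$, the operator $P=-x^2-\Lambda\in\Psi^2$, which violates
  \eqref{eq:noncritical}, has a resolvent with loss $1$ on some half-line $[r_0,+\infty)$, but
  \eqref{eq:expansion} fails for $Q=1$ and $N=3$.
\end{itemize}
\end{proposition}
\begin{proof}
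a) The quantity $|\mu^d-y^d+iy^{d-2}|$ is $\gtrsim\mu^{d-2}$ for $\mu/2\le y\le2\mu$, and
$\gtrsim(\mu+y)^d$ for all other $y>0$. By the spectral theorem, $R\in\cO(2-d,-d)$, which gives
the first claim. The eigenvalues of $\Lambda^2$ are $E_k=2k+n$, with multiplicities
$m_k=\binom{k+n-1}{n-1}$. For $\lambda=E_k^{d/2}$ and $j\ge-k$ put
\[
 q_{k,j}=E_k^{1-d/2}\big(\lambda-E_{k+j}^{d/2}+iE_{k+j}^{d/2-1}\big).
\]
Then $q_{k,j}\to i-jd$ for $k\to\infty$. Moreover, $|q_{k,j}|\gtrsim\spk j^{\min(1,d/2)}$ and
$m_{k+j}/m_k\lesssim\spk j^{n-1}$ uniformly in $k$. For large $N$, dominated convergence gives
\[
 m_k^{-1}E_k^{N(d/2-1)}\Tr R(\lambda)^N=\sum_{j\ge-k}\frac{m_{k+j}}{m_k}\,q_{k,j}^{-N}
 \;\longrightarrow\;\sum_{j\in\Z}(i-jd)^{-N}.
\]
The limit equals $i^{-N}+o(1)$ for $N\to\infty$, so it is non-zero for large $N$. Along our
sequence we then have $|\Tr R^N|\asymp\lambda^{2(n-1+N)/d-N}$, whereas \eqref{eq:expansion} would
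imply $\Tr R^N=O(\lambda^{2n/d-N})$.

b) The operator $x^2\Lambda+\Lambda x^2=2x\Lambda x+[x,[x,\Lambda]]$ is bounded from below. Expanding
$\|(\lambda+x^2+\Lambda)u\|^2$, we get $\lambda\|u\|+\|\Lambda u\|\lesssim\|(\lambda-P)u\|$ for large
$\lambda$. This implies \eqref{eq:subelliptic} with $\sigma=1$. In particular, $R^3$ is a positive
operator of trace class. Let $u$ lie in the span of the first $\lfloor\lambda^{3/2}\rfloor$
Dirichlet eigenfunctions of $D^2$ on $[-\lambda^{1/2},\lambda^{1/2}]$, extended by zero. Then
$\|xu\|^2\le\lambda\|u\|^2$ and $\|Du\|\lesssim\lambda\|u\|$, hence
$\|xu\|^2+(\Lambda u,u)_{L^2}\lesssim\lambda\|u\|^2$. By the min-max principle, $-P$ has at least
$\lfloor\lambda^{3/2}\rfloor$ eigenvalues of size $O(\lambda)$. Thus
$\Tr R^3\gtrsim\lambda^{-3/2}$, whereas \eqref{eq:expansion} would imply $\Tr R^3=O(\lambda^{-2})$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
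\end{document}
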